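\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\DeclareMathOperator{\dv}{div}
\newcommand{\Oh}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of stable phase locking]{A short proof of stable phase locking under a decaying chirped-frequency excitation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\begin{quote}
\noindent{\bf Abstract.} Strongly nonlinear planar oscillators driven by a force of decaying intensity and growing frequency are considered. A theorem of Sultanov gives conditions under which such a system has a stable family of phase-locked solutions with unbounded energy. A short self-contained proof of this theorem is given. The Lyapunov function is the flux of the averaged vector field through a segment, and an exact identity expresses its derivative through the divergence of the field. The same argument weakens the damping condition and removes a loss in the rate of convergence.
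\end{quote}
}

\section{Introduction}

This paper is concerned with capture into resonance in planar Hamiltonian systems under a perturbation that fades in time while its frequency grows. A captured solution keeps its phase close to that of the driving, and its energy increases like a power of time.

Systems with fading perturbations have been studied since the work of Markus~\cite{Mar}, and their solutions need not follow the limiting dynamics~\cite{Thi}. Capture by a small chirped force, or autoresonance, is surveyed in~\cite{Kal}. For decaying chirped forces without a small parameter, the existence and asymptotics of a stable captured family were established by Sultanov~\cite[Theorem~2]{Sul}. Later papers treat noise~\cite{SulNoise}, asymptotically constant driving frequencies~\cite{SulRes} and coupled oscillators~\cite{SulCoupled} by averaging and Lyapunov functions as well.

The proof in~\cite{Sul} first computes the expansions of the transformed system. It then obtains an exact solution of the truncated averaged system from general theorems on formal solutions, such as~\cite{Kuz}. Near this solution a Hamiltonian is extracted and corrected by two further terms to give a Lyapunov function. This function is estimated in several cases, first without the averaging remainder and then with it.

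The proof given here rests on one identity. If $P$ is a planar vector field and $V(z)$ is its flux through the segment from $0$ to $z$, then
\begin{gather*}
P(z)\cdot\nabla V(z)=\big(z_1P_2(z)-z_2P_1(z)\big)\int_0^1\xi\,(\dv P)(\xi z)\,d\xi .
\end{gather*}
Near a nondegenerate centre the first factor is close to $2V$ and the second to $\frac12\dv P$. Hence $V$ decays at the rate given by the divergence, however small the divergence is compared with the rotation. No correction terms and no exact particular solution are needed, and one continuity argument covers all cases together with the remainder. The explicit expansions are replaced by smooth dependence on a parameter. No result of~\cite{Sul} is used in the proof.

Several ingredients are borrowed. The changes of variables and the formal solution are those of~\cite{Sul}, and the averaging step is classical~\cite{BM}. Partial sums of a formal solution serve as a reference curve in~\cite{SulRes}, and the amplitude deviation is rescaled by a power of time in~\cite{SulPar}. The identity is a consequence of the homotopy formula in the Poincar\'e lemma~\cite[Ch.~VI]{Suh}. For homogeneous fields that formula is the conservative--dissipative decomposition (see~\cite{AGG}), and it has been used to construct potentials in control theory~\cite{HBY}. The contribution of this paper is its application to the capture problem.

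Section~\ref{sec1} fixes the class of systems. Section~\ref{sec2} derives the averaged equations, in terms of which the hypotheses are stated. Section~\ref{sec3} lists the hypotheses and constructs an approximate locked solution. The theorem is proved and compared with~\cite{Sul} in Section~\ref{sec4}, and Section~\ref{sec5} contains two examples.

\section{Problem statement}\label{sec1}

We study the system
\begin{gather}\label{sys}
\frac{dx}{dt}=\partial_yH+t^{-\frac aq}f(x,y,S(t),t),\qquad
\frac{dy}{dt}=-\partial_xH+t^{-\frac aq}g(x,y,S(t),t),\qquad t>0,
\end{gather}
where
\begin{gather*}
H(x,y)=\frac{y^2}{2}+\frac{x^{2h}}{2h}+\sum_{i=1}^{2h-1}u_ix^i,\qquad S(t)=st^{1+\frac bq}.
\end{gather*}
Here $h\ge2$ and $1\le a,b\le q$ are integers, $u_i\in\mathbb R$ and $s>0$. The functions $f,g$ are smooth and $2\pi$-periodic in $S$, and
\begin{gather}\label{fg}
f\sim\sum_{k=0}^\infty t^{-\frac kq}f_k(x,y,S),\qquad g\sim\sum_{k=0}^\infty t^{-\frac kq}g_k(x,y,S),\qquad t\to\infty.
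\end{gather}
The terms $f_k,g_k$ are polynomials in $x,y$ of total degree at most $p$, with smooth $2\pi$-periodic coefficients depending on $S$. Their degrees in $y$ are at most $l-1$ and $l$, respectively, where $0\le l\le p\le 2h-1$. The series are understood in the following sense: the remainder after $m$ terms is $\Oh\big(t^{-m/q}(1+|x|+|y|)^{p_0}\big)$ uniformly in $x,y,S$, with $p_0$ independent of $m$. Some uniformity of this kind is implicit in~\cite{Sul}, where the series are evaluated on unbounded solutions.

Put $\beta=b/((h-1)q)$ and $d=p-1+(l-1)(h-1)$. We require that
\begin{gather}\label{rc}
-1\le\sigma<\frac bq,\qquad \sigma:=\beta d-\frac aq,
\end{gather}
and introduce the constants
\begin{gather*}
\mu=\frac12\Big(\frac bq-\sigma\Big),\quad \nu=1+\frac bq,\quad \vartheta=s\nu,\quad M=2\mu q(h-1),\quad N=2\nu q(h-1).
\end{gather*}
Both $M=(a+b)(h-1)-bd$ and $N$ are integers, and \eqref{rc} says exactly that $2\le 2M\le N$.

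A model case is the driven Duffing oscillator
\begin{gather}\label{duf}
\frac{d^2x}{dt^2}-x+x^3=Bt^{-\frac13}\cos\big(st^{\frac43}\big),
\end{gather}
for which $\beta=1/3$, $\sigma=-1$, $M=4$ and $N=8$.

We fix an integer $\varkappa\ge1$, the order of the resonance, and look for an open set of solutions of \eqref{sys} whose phase follows $S(t)/\varkappa$. Throughout, a smooth function of a small parameter is understood to be $C^\infty$ up to and including the value zero.

\section{Change of variables}\label{sec2}

\subsection{Energy-angle variables}
The scaled Hamiltonian
\begin{gather*}
H_w(X,Y):=w^{2h}H\Big(\frac Xw,\frac Y{w^h}\Big)=\frac{Y^2}{2}+\frac{X^{2h}}{2h}+\sum_{i=1}^{2h-1}u_iw^{2h-i}X^i
\end{gather*}
is a polynomial in $w$. For small $|w|$ the level $H_w=1$ is a single closed orbit without equilibria. By smooth dependence on parameters, its frequency $\hat\omega(w)$ and its $2\pi$-periodic parametrization $X(\phi,w)$, $Y(\phi,w)$, which satisfies
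\begin{gather*}
\hat\omega\,\partial_\phi X=\partial_YH_w,\qquad \hat\omega\,\partial_\phi Y=-\partial_XH_w,
\end{gather*}
are smooth. The origin of $\phi$ may be chosen in any way that is smooth in $w$. We write $\omega_0$, $X_0(\phi)$, $Y_0(\phi)$ for the values at $w=0$, so that
\begin{gather}\label{X0}
\omega_0X_0'=Y_0,\qquad \omega_0Y_0'=-X_0^{2h-1},\qquad \frac{X_0^{2h}}{2h}+\frac{Y_0^2}{2}=1.
\end{gather}

For large $\rho$ set
\begin{gather}\label{ch1}
x=\rho X(\phi,1/\rho),\qquad y=\rho^hY(\phi,1/\rho).
\end{gather}
Then $H=\rho^{2h}$, and the unperturbed motion is a rotation with frequency $\omega(\rho)=\rho^{h-1}\hat\omega(1/\rho)$. The Jacobi matrix of $(\log\rho,\phi)\mapsto(x,y)$ is $\operatorname{diag}(\rho,\rho^h)J(\phi,1/\rho)$, where
\begin{gather}\label{J}
J(\phi,w)=\begin{pmatrix}X-w\partial_wX&\partial_\phi X\\ hY-w\partial_wY&\partial_\phi Y\end{pmatrix},\qquad \det J(\phi,0)=-\frac{2h}{\omega_0}\ne0 .
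\end{gather}
Thus the perturbation adds $t^{-a/q}J^{-1}(f/\rho,\,g/\rho^h)^T$ to the derivative of $(\log\rho,\phi)^T$.

A monomial $x^iy^j$ equals $\rho^{i+hj}X^iY^j$. The exponent $i+hj=(i+j)+(h-1)j$ is at most $d+1$ in $f_k$ and at most $d+h$ in $g_k$. Therefore, if $f$ and $g$ are replaced by partial sums of \eqref{fg}, we get
\begin{gather}\label{rhophi}
\frac{d\log\rho}{dt}=t^{-\frac aq}\rho^dF,\qquad \frac{d\phi}{dt}=\omega(\rho)+t^{-\frac aq}\rho^dG,
\end{gather}
where $F,G$ are smooth functions of $(\phi,S,1/\rho,t^{-1/q})$, $2\pi$-periodic in $\phi$ and $S$.

\subsection{Amplitude and phase difference}
The resonant amplitude $\rho_*(t)$ is defined by $\omega(\rho_*)=S'(t)/\varkappa$. Write
\begin{gather*}
\rho_*=c_\varkappa^{-1}t^\beta\eta,\qquad c_\varkappa=(\omega_0\varkappa/\vartheta)^{\frac1{h-1}}.
\end{gather*}
The equation becomes $\eta^{h-1}\hat\omega(c_\varkappa t^{-\beta}/\eta)=\omega_0$. By the implicit function theorem, $\eta$ is a smooth function of $t^{-\beta}$ with $\eta(0)=1$. Now put
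\begin{gather}\label{ch2}
\rho=\rho_*(t)(1+t^{-\mu}r),\qquad \phi=\frac{S(t)}{\varkappa}+\theta,\qquad \tau=\frac{t^\nu}{\nu},\qquad \eps=\tau^{-\frac1N}.
\end{gather}
Then $S=\vartheta\tau$ and $d/d\tau=t^{-b/q}\,d/dt$. The powers $t^{-1/q}$, $t^{-\beta}$, $t^{-\mu}$ are constant multiples of $\eps^{2(h-1)}$, $\eps^{2b}$, $\eps^M$.

Let $r$ be bounded, and let the symbol $(\cdots)$ stand for any smooth function of $(r,\theta,S,\eps)$. Since $\sigma-b/q=-2\mu$, we have $t^{-(a+b)/q}\rho^d=\eps^{2M}(\cdots)$. Also $d\log\rho_*/d\tau=\eps^N(\cdots)$, and $N\ge2M$. Hence \eqref{rhophi} gives
\begin{align*}
\frac{dr}{d\tau}&=(t^\mu+r)\frac{d}{d\tau}\log\frac{\rho}{\rho_*}+\frac MN\eps^Nr=\eps^M(\cdots),\\
\frac{d\theta}{d\tau}&=\frac{\vartheta}{\varkappa}\Big(\frac{\omega(\rho)}{\omega(\rho_*)}-1\Big)+\eps^{2M}(\cdots).
\end{align*}
The ratio $\omega(\rho)/\omega(\rho_*)$ is a smooth function of $\eps$ and $v=t^{-\mu}r$. It equals $1$ for $v=0$ and $(1+v)^{h-1}$ for $\eps=0$. Taylor's formula in $v$ therefore yields $d\theta/d\tau=\eps^MQ(\eps)r+\eps^{2M}(\cdots)$, where $Q$ is smooth and $Q(0)>0$.

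It remains to restore the tails of \eqref{fg}. For bounded $r$, the variables $x,y$ and the factors multiplying $f,g$ in the equations for $r,\theta$ are bounded by fixed powers of $t$. If the partial sums are long enough, the tails thus contribute $\Oh(\tau^{-3})$. We have proved the following.

\begin{Lem}\label{L1}
Under assumptions \eqref{fg} and \eqref{rc}, on any strip $|r|\le r_0$ and for large $\tau$, system \eqref{sys} takes the form
\begin{gather}\label{Z}
\frac{dZ}{d\tau}=\eps^MW(Z,S,\eps)+\Oh(\tau^{-3}),\qquad Z=(r,\theta),\qquad S=\vartheta\tau .
\end{gather}
The field $W$ is smooth, $2\pi$-periodic in $\theta$ and $2\pi\varkappa$-periodic in $S$. Its second component is $Q(\eps)r+\Oh(\eps^M)$, and $Q_0:=Q(0)>0$.
\end{Lem}

Let $n=3N$, and let $W_K(Z,S)$ denote the coefficient of $\eps^K$ in the Taylor series of $W$. The $k$th terms of \eqref{fg} enter $W$ with the factor $\eps^{2(h-1)k}$. So $W_0,\dots,W_n$ do not depend on the length of the partial sums once it exceeds $n$.

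\subsection{Averaging}
We seek
\begin{gather*}
\Phi=Z+\sum_{K=0}^n\eps^{M+K}\Phi_K(Z,S),\qquad \overline W=\sum_{K=0}^n\eps^K\overline W_K(Z),\qquad \overline W_K=(\Lambda_K,\Omega_K),
\end{gather*}
where each $\Phi_K$ is $2\pi\varkappa$-periodic in $S$ with zero mean, such that
\begin{gather}\label{hom}
\vartheta\partial_S\Phi+\eps^M(\partial_Z\Phi)W-\frac{\eps^{N+1}}{N}\partial_\eps\Phi=\eps^M\overline W(\Phi,\eps)+\Oh(\eps^{M+n+1}).
\end{gather}
The coefficient of $\eps^{M+K}$ in \eqref{hom} reads
\begin{gather*}
\vartheta\partial_S\Phi_K=\overline W_K-W_K-C_K .
\end{gather*}
Here $C_K$ involves only those $\Phi_j,\overline W_j$ with $j\le K-M$, and $C_K=0$ for $K<M$. Hence $\overline W_K$ must be the mean of $W_K+C_K$ in $S$, and then $\Phi_K$ is determined by integration. This defines all the coefficients uniquely. They are smooth and $2\pi$-periodic in $\theta$.

For $K<M$ the field $\overline W_K$ is the mean of $W_K$, so the form of the second component in Lemma~\ref{L1} is preserved. The left-hand side of \eqref{hom} is the derivative of $\Phi$ along \eqref{Z}, up to $\Oh(\tau^{-3})$. This gives the next lemma.

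\begin{Lem}\label{L2}
Along any solution of \eqref{Z}, as long as $|r|\le2$, the functions
\begin{gather}\label{near}
(R,\Psi):=\Phi(r,\theta,S,\eps)=(r,\theta)+\Oh(\eps^M)
\end{gather}
satisfy
\begin{gather}\label{av}
\frac{dR}{d\tau}=\sum_{K=0}^n\eps^{M+K}\Lambda_K(R,\Psi)+\Oh(\tau^{-3}),\qquad
\frac{d\Psi}{d\tau}=\sum_{K=0}^n\eps^{M+K}\Omega_K(R,\Psi)+\Oh(\tau^{-3}).
\end{gather}
The estimates are uniform with respect to the solution. Moreover, for some smooth $\widetilde\Omega$,
\begin{gather}\label{Om}
\Omega(R,\Psi,\eps):=\sum_{K=0}^n\eps^K\Omega_K(R,\Psi)=Q(\eps)R+\eps^M\widetilde\Omega(R,\Psi,\eps).
\end{gather}
\end{Lem}

The substitutions and the zero-mean normalization are those of~\cite{Sul}, so $\Lambda_K$ and $\Omega_K$ are the functions denoted there by the same letters.

\section{The phase-locking regime}\label{sec3}

We impose two hypotheses from~\cite{Sul}. The first is that, for some integer $0\le L\le\min\{N-M,2M-1\}$ and some $\varphi_0\in\mathbb R$,
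\begin{gather}\label{as1}
\Lambda_K\equiv0\quad(K<L),\qquad \Lambda_L(0,\varphi_0)=0,\qquad \lambda_L:=\partial_\Psi\Lambda_L(0,\varphi_0)<0 .
\end{gather}
The second is that, for some integer $M\le D\le N-M$,
\begin{gather}\label{as2}
\partial_R\Lambda_K+\partial_\Psi\Omega_K\equiv0\qquad(K<D).
\end{gather}
With $\delta_{i,j}$ the Kronecker symbol, define
\begin{gather*}
\gamma_D=(\partial_R\Lambda_D+\partial_\Psi\Omega_D)(0,\varphi_0),\qquad \gamma=\gamma_D+\delta_{M+D,N}\frac{L}{2N}.
\end{gather*}
We also write $\Lambda=\sum_{K=L}^n\eps^{K-L}\Lambda_K$. The right-hand sides of \eqref{av} are then $\eps^{M+L}\Lambda$ and $\eps^M\Omega$, up to $\Oh(\tau^{-3})$.

\begin{Lem}\label{L3}
If \eqref{as1} holds, there are polynomials $R_*(\eps)=\Oh(\eps^M)$ and $\Psi_*(\eps)=\varphi_0+\Oh(\eps)$ that satisfy \eqref{av}, with remainders $\Oh(\tau^{-3})$.
\end{Lem}

\begin{proof}
Since $d\eps/d\tau=-\eps^{N+1}/N$, it suffices to achieve
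\begin{gather}\label{formal}
\begin{split}
\Lambda(R_*,\Psi_*,\eps)+N^{-1}\eps^{N-M-L+1}R_*'&=\Oh(\eps^{n+1}),\\
\Omega(R_*,\Psi_*,\eps)+N^{-1}\eps^{N-M+1}\Psi_*'&=\Oh(\eps^{n+1}).
\end{split}
\end{gather}
Take $R_*=\sum_{j=1}^nR_j\eps^j$ and $\Psi_*=\varphi_0+\sum_{j=1}^n\Psi_j\eps^j$. The constant terms in \eqref{formal} vanish by \eqref{as1} and \eqref{Om}. At order $\eps^j$, the second equation gives $Q_0R_j$ in terms of coefficients with smaller indices. The first then gives $\lambda_L\Psi_j$ in terms of these and $R_j$. As $Q_0\lambda_L\ne0$, all the coefficients are determined. Finally, \eqref{Om}, the second equation and $N-M\ge M$ show that $Q(\eps)R_*=\Oh(\eps^M)$.
\end{proof}

\section{Stability of phase locking}\label{sec4}

\subsection{The flux identity}
For vectors in the plane, write $z\wedge P=z_1P_2-z_2P_1$.

\begin{Lem}\label{L4}
Let $P$ be a smooth vector field on a disc centred at the origin, and let
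\begin{gather}\label{V}
V(z)=\int_0^1z\wedge P(\xi z)\,d\xi,\qquad \Gamma(z)=\int_0^1\xi\,(\dv P)(\xi z)\,d\xi .
\end{gather}
Then $P\cdot\nabla V=\Gamma\,(z\wedge P)$.
\end{Lem}

\begin{proof}
With $P$ and its derivatives evaluated at $\xi z$ under the integral sign,
\begin{gather*}
\partial_1V=\int_0^1\big(P_2+\xi z_1\partial_1P_2-\xi z_2\partial_1P_1\big)\,d\xi
=\int_0^1\Big(\frac{d}{d\xi}(\xi P_2)-z_2\,\xi\dv P\Big)d\xi=P_2(z)-z_2\Gamma .
\end{gather*}
In the same way $\partial_2V=-P_1(z)+z_1\Gamma$. Multiply these by $P_1(z)$ and $P_2(z)$, respectively, and add.
\end{proof}

\subsection{The Lyapunov function}
Put $\chi=\eps^{1/2}=\tau^{-1/(2N)}$ and measure the deviation from the curve of Lemma~\ref{L3} by
\begin{gather}\label{ch3}
R=R_*+\chi^Lz_1,\qquad \Psi=\Psi_*+z_2,\qquad |z|^2:=\tfrac12\big(Q_0z_1^2+|\lambda_L|z_2^2\big).
\end{gather}
Let $[\Lambda]=\Lambda(R,\Psi,\eps)-\Lambda(R_*,\Psi_*,\eps)$, and define $[\widetilde\Omega]$ likewise. Subtracting the equations for $R_*,\Psi_*$ from \eqref{av}, and using $\chi^{-L}\le\tau$, we obtain
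\begin{gather}\label{zsys}
\frac{dz}{d\tau}=\chi^{2M+L}P(z,\chi)+\Oh(\tau^{-2}),\qquad
P=\begin{pmatrix}[\Lambda]+\frac{L}{2N}\chi^{2N-2M-L}z_1\\[3pt] Q(\chi^2)z_1+\chi^{2M-L}[\widetilde\Omega]\end{pmatrix}.
\end{gather}
The exponents $2M-L$ and $2N-2M-L$ are positive integers. Hence $P$ is smooth in $(z,\chi)$, and $P(0,\chi)=0$. Let $V(z,\chi)$ be the flux \eqref{V} of the field $P(\cdot,\chi)$.

\begin{Lem}\label{L5}
Let \eqref{as1} and \eqref{as2} hold. For small $|z|$ and large $\tau$,
\begin{gather}\label{Vz}
V=|z|^2\big(1+\Oh(|z|+\chi)\big).
\end{gather}
If in addition $|r|\le 2$, then, uniformly with respect to the solution,
\begin{gather}\label{dV}
\frac{dV}{d\tau}=\tau^{-\frac{M+D}{N}}\big(\gamma+\Oh(|z|+\chi)\big)V+\Oh(\tau^{-2}|z|).
\end{gather}
\end{Lem}

\begin{proof}
By \eqref{Om} and \eqref{as2},
\begin{gather}\label{div}
\chi^{2M+L}\dv P=\sum_{K=D}^n\eps^{M+K}(\partial_R\Lambda_K+\partial_\Psi\Omega_K)+\frac{L}{2N}\eps^N
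=\tau^{-\frac{M+D}{N}}\big(\gamma+\Oh(|z|+\chi)\big).
\end{gather}
Since $2D\ge 2M>L$, this shows that $\dv P(z,0)=0$. Also $P_2(z,0)=Q_0z_1$, whence $\partial_1P_1(z,0)=0$, and $\partial_2P_1(0,0)=\lambda_L$. Together with $P(0,\chi)=0$, these facts give
\begin{gather*}
P=(\lambda_Lz_2,\,Q_0z_1)+\Oh\big((|z|+\chi)|z|\big),\qquad \partial_\chi P=\Oh(|z|).
\end{gather*}
As $\lambda_L<0$, we obtain \eqref{Vz} and
\begin{gather*}
z\wedge P=2V\big(1+\Oh(|z|+\chi)\big),\qquad \nabla V=\Oh(|z|),\qquad \partial_\chi V=\Oh(V).
\end{gather*}
By Lemma~\ref{L4}, the derivative of $V$ along \eqref{zsys} is
\begin{gather*}
\frac{dV}{d\tau}=\chi^{2M+L}\Gamma\,(z\wedge P)-\frac{\chi}{2N\tau}\partial_\chi V+\Oh(\tau^{-2}|z|).
\end{gather*}
By \eqref{div}, $\chi^{2M+L}\Gamma=\frac12\tau^{-(M+D)/N}(\gamma+\Oh(|z|+\chi))$. The middle term is $\Oh(\chi V/\tau)$, and it is absorbed in the error of the first term because $M+D\le N$.
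\end{proof}

\subsection{Persistence of phase locking}
Define
\begin{gather*}
\alpha=\tfrac12\quad\text{if}\quad M+D<N,\qquad\qquad \alpha=\tfrac12\min\{1,|\gamma|\}\quad\text{if}\quad M+D=N .
\end{gather*}

\begin{Th}\label{Th}
Suppose that \eqref{fg}, \eqref{rc}, \eqref{as1}, \eqref{as2} hold and $\gamma<0$. There are $\Delta>0$ and $t_*>0$ with the following property. Let $t_s\ge t_*$ and $\tau_s=t_s^\nu/\nu$, and let $\mathcal D_s$ be the nonempty open set of points $(x,y)$ whose coordinates \eqref{ch1}, \eqref{ch2} at time $t_s$ satisfy
\begin{gather*}
\tau_s^{\frac{L}{2N}}|r|+|\theta-\varphi_0|<\Delta .
\end{gather*}
Then every solution of \eqref{sys} starting in $\mathcal D_s$ at time $t_s$ exists for all $t\ge t_s$, and
\begin{gather}\label{est}
r=\Oh\big(\tau^{-\frac MN}+\tau^{-\alpha-\frac{L}{2N}}\big),\qquad \theta=\varphi_0+\Oh\big(\tau^{-\frac1N}+\tau^{-\alpha}\big),\qquad \tau\to\infty .
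\end{gather}
Moreover, with $X_0,Y_0$ as in \eqref{X0},
\begin{gather}\label{xy}
\begin{split}
x(t)&=c_\varkappa^{-1}t^{\beta}X_0\big(\varkappa^{-1}S(t)+\hat\Psi\big)\big(1+t^{-\mu}\hat R\big)^{\frac1{2h}}\big(1+\Oh(t^{-\beta})\big),\\
y(t)&=c_\varkappa^{-h}t^{h\beta}Y_0\big(\varkappa^{-1}S(t)+\hat\Psi\big)\big(1+t^{-\mu}\hat R\big)^{\frac12}\big(1+\Oh(t^{-\beta})\big),
\end{split}
\end{gather}
where $\hat R(\tau)$ and $\hat\Psi(\tau)$ obey the same estimates as $r$ and $\theta$.
\end{Th}

\begin{proof}
By Lemma~\ref{L5}, for small $|z|$, large $\tau$ and $|r|\le2$ we have $|z|^2/2\le V\le2|z|^2$ and
\begin{gather}\label{ineq}
\frac{dV}{d\tau}\le\frac{-2\alpha+C(|z|+\chi)}{\tau}\,V+C\tau^{-2}|z|
\end{gather}
with a fixed constant $C$. Indeed, if $M+D=N$, then $\gamma\le-2\alpha$. If $M+D<N$, the coefficient of $V$ in \eqref{dV} is at most $\frac12\gamma\tau^{-(M+D)/N}$, which is below $-1/\tau$ for large $\tau$.

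We shall choose a small $c>0$, then $\Delta$, and then a large $t_*$ with $t_*^\nu/\nu\ge1$. By \eqref{near} and Lemma~\ref{L3},
\begin{gather}\label{back}
r=\chi^Lz_1+\Oh(\eps^M),\qquad \theta=\varphi_0+z_2+\Oh(\eps).
\end{gather}
Since $L<2M$, it follows that $|z(\tau_s)|\le c/4$ on $\mathcal D_s$ if $\Delta/c$ is small and $t_*$ is large.

Let $[\tau_s,\tau_e)$ be the maximal interval on which the solution exists and satisfies
\begin{gather}\label{boot}
|r|<2,\qquad |z|<c\,(\tau/\tau_s)^{-\alpha}.
\end{gather}
On this interval the function $E=(\tau/\tau_s)^{2\alpha}V$ is at most $2c^2$. From \eqref{ineq} and $\alpha\le1/2$ we get
\begin{gather*}
\frac{dE}{d\tau}\le\frac{2Cc^2}{\tau}\Big(c\,(\tau/\tau_s)^{-\alpha}+\tau^{-\frac1{2N}}\Big)+Cc\,\tau^{-\frac32}.
\end{gather*}
The right-hand side is integrable on $[\tau_s,\infty)$, and $E(\tau_s)\le c^2/8$. Hence
\begin{gather*}
E\le\frac{c^2}{8}+2Cc^2\Big(\frac c\alpha+2N\tau_s^{-\frac1{2N}}\Big)+2Cc\,\tau_s^{-\frac12}\le\frac{c^2}{4},
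\end{gather*}
provided that $c$ is small and $t_*$ is large. Thus $|z|\le(c/\sqrt2)(\tau/\tau_s)^{-\alpha}$, and $|r|\le1$ by \eqref{back}. Neither inequality in \eqref{boot} can become an equality, and the solution is bounded on bounded time intervals. Therefore $\tau_e=\infty$, and \eqref{est} follows from \eqref{back} and \eqref{boot}.

To obtain \eqref{xy}, note that by \eqref{J} the map $(k,\psi)\mapsto(kX_0(\psi),k^hY_0(\psi))$ is a local diffeomorphism along $k=1$, uniformly in $\psi$ by periodicity. The point $(X,Y)(\phi,1/\rho)$ lies within $\Oh(t^{-\beta})$ of $(X_0,Y_0)(\phi)$. Hence
\begin{gather*}
x=k\rho X_0(\psi),\qquad y=(k\rho)^hY_0(\psi),\qquad k=1+\Oh(t^{-\beta}),\qquad \psi=\phi+\Oh(t^{-\beta}).
\end{gather*}
Put $\hat\Psi=\psi-S/\varkappa$ and $1+t^{-\mu}\hat R=(1+t^{-\mu}r)^{2h}$. Then $\hat\Psi=\theta+\Oh(\eps)$ and $\hat R=\Oh(|r|)$. Since $\rho_*=c_\varkappa^{-1}t^\beta(1+\Oh(t^{-\beta}))$, formulas \eqref{xy} follow.
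\end{proof}

The constant $c$ can be taken arbitrarily small. So $|r|+|\theta-\varphi_0|$ stays below any prescribed bound for all $t\ge t_s$ if $\Delta$ is small and $t_s$ is large.

Theorem~\ref{Th} contains~\cite[Theorem~2]{Sul}. That theorem assumes \eqref{fg}, \eqref{rc}, \eqref{as1}, \eqref{as2} and
\begin{gather*}
\hat\gamma_D:=\gamma_D+\delta_{M+D,N}\frac LN<0 .
\end{gather*}
For each $\varsigma\in(0,1)$ it asserts \eqref{xy} with
\begin{gather*}
\hat R=\delta_{M+D,N}\Oh\big(\tau^{-\frac\varsigma2|\hat\gamma_D|}\big)+\Oh\big(\tau^{-\frac MN}\big),\qquad
\hat\Psi=\varphi_0+\delta_{M+D,N}\Oh\big(\tau^{-\frac\varsigma2|\hat\gamma_D|}\big)+\Oh\big(\tau^{-\frac1N}\big).
\end{gather*}
Since $\gamma\le\hat\gamma_D$ and $1/N\le M/N\le1/2$, these bounds follow from \eqref{est}, even with $\varsigma=1$.

As printed in~\cite{Sul}, the formulas for $x$ and $y$ carry the extra factors $(2h)^{1/(2h)}$ and $\sqrt2$. These belong to the normalization $X_0^{2h}+Y_0^2=1$. With the normalization \eqref{X0}, which is the one stated there, they must be omitted, as they are in the examples of~\cite{Sul}.

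\section{Examples}\label{sec5}

{\bf 1}. For equation \eqref{duf}, let $\varkappa$ be odd and let $|B|/s^2$ be large enough. The computation in~\cite[Section~6]{Sul} shows that \eqref{as1} and \eqref{as2} hold with $L=0$, $D=4$ and $\gamma_4=-1/4$. Thus $M+D=N$ and $\alpha=1/8$. For an open set of solutions, Theorem~\ref{Th} gives
\begin{gather*}
H=c_\varkappa^{-4}t^{\frac43}\big(1+\Oh(t^{-\frac13})\big),\qquad \phi=\varkappa^{-1}S(t)+\varphi_0+\Oh(t^{-\frac16}).
\end{gather*}
This phase estimate is stated in~\cite{Sul}, although the general theorem there yields only $\Oh(t^{-\varsigma/6})$ with $\varsigma<1$.

{\bf 2}. The role of the term $L/(2N)$ in $\gamma$ is seen in the linear model
\begin{gather*}
\frac{dR}{d\tau}=-\tau^{-\frac{M+L}{N}}(\Psi-\varphi_0)+\frac{\gamma_D}{\tau}R,\qquad \frac{d\Psi}{d\tau}=\tau^{-\frac MN}R,
\end{gather*}
which has the form \eqref{av} with $D=N-M$. Here $R_*=0$ and $\Psi_*=\varphi_0$. The field $P$ is linear and there is no remainder, so \eqref{dV} becomes $dV/d\tau=\tau^{-1}(\gamma+\Oh(\chi))V$. Since $\chi/\tau$ is integrable, $|z|$ has exact order $\tau^{\gamma/2}$ on every nonzero solution. In this model, therefore, $z\to0$ if and only if $\gamma<0$.

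\section{Conclusion}

The stability of phase locking in system \eqref{sys} has been reduced to two properties of the rescaled averaged field: its limit has a nondegenerate centre, and its divergence is negative with a divergent time integral. The flux through a segment turns these properties into a decay estimate. This proves the capture theorem of~\cite{Sul}. In the borderline case $M+D=N$, it does so with $L/(2N)$ in place of $L/N$ in the damping condition and with no loss in the exponent. Phase drifting and the case $M+D>N$ lie outside that theorem and have not been considered.

\end{document}
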